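\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aks}{\mathcal A_{k,s}}
\newcommand{\Ahat}{\widehat{\mathbf 1}_A}
\DeclareMathOperator{\Ree}{Re}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof for sums of odd powers]{A short proof of the
Furstenberg--S\'ark\"ozy theorem for sums of an even number of odd powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B30; Secondary 11L15, 11P55}
\keywords{S\'ark\"ozy's theorem, van der Corput property, Weyl sums}

\begin{abstract}
Let $k>1$ be odd, let $0<s<k$ be even, and let $\sigma_k$ be any admissible
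exponent in Weyl's inequality for $k$-th powers. We give a short proof that
$|A|\ll N^{1-s\sigma_k/k+\eps}$ whenever no two elements of $A\subset[N]$
differ by a sum of $s$ positive $k$-th powers. This contains a theorem of
Kalogirou, Lott, Magyar and Singha Roy, which has $\min\{s\sigma_k,1/2\}$ in
place of $s\sigma_k$. Apart from the inequality that defines $\sigma_k$, the
proof uses only Dirichlet's approximation theorem and calculus.
\end{abstract}
\maketitle

\section{Introduction}

Furstenberg \cite{Fur} and S\'ark\"ozy \cite{Sar} showed that a set
$A\subset[N]=\{1,\dots,N\}$ with no nonzero square difference has $o(N)$
elements. Quasipolynomial savings were obtained by Green and Sawhney \cite{GS}
and sharpened by Fan and Lott \cite{FLsq}. Power savings are known for several
other sets of forbidden differences. Fan and Lott \cite{FLtwo} proved
$|A|\ll N^{7/8+\eps}$ for sums of two squares, and Fan, Lott, Magyar, Matolcsi
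and Ruzsa \cite{cubes} proved $|A|\ll N^{59/60+\eps}$ for cubes. A preprint of
OpenAI \cite{OAI} claims a power saving for every intersective polynomial; its
exponent is extremely small already for cubes (see \cite[Section~1]{cubes}).

This note concerns the forbidden differences
\[
\Aks=\{a_1^k+\dots+a_s^k:\ a_1,\dots,a_s\in\N\},
\]
with $k>1$ odd and $s>0$ even. Call $\sigma_k>0$ \emph{admissible} if for every
$\delta>0$ the Weyl estimate
\begin{equation}\label{eq:weyl}
\sum_{1\le m\le t}e(\alpha m^k)\ll_{k,\delta}
t^{1+\delta}\left(\frac1q+\frac1t+\frac q{t^k}\right)^{\sigma_k}
\end{equation}
holds whenever $t>0$, $\gcd(a,q)=1$ and $|\alpha-a/q|\le q^{-2}$.\footnote{This
is the definition used in the proofs of \cite{KLMS}; see Section~2 there. In
equation (1.1) of that paper the last denominator is misprinted.}
Kalogirou, Lott, Magyar and Singha Roy \cite[Theorem~1.1]{KLMS} proved that if
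$s\le k$ and $(A-A)\cap\Aks=\emptyset$, then
$|A|\ll N^{1-\frac1k\min\{s\sigma_k,\,1/2\}+\eps}$. We give a much simpler
proof, which also removes the minimum.

\begin{thm}\label{thm:main}
Let $k>1$ be odd, let $s\in[k]$ be even, and let $\sigma_k$ be admissible. If
$N\in\N$ and $A\subset[N]$ satisfies $(A-A)\cap\Aks=\emptyset$, then for every
$\eps>0$,
\[
|A|\ll_{k,s,\eps}N^{1-s\sigma_k/k+\eps}.
\]
\end{thm}

Both $2^{1-k}$ \cite[Lemma~2.4]{Vau} and $1/(k(k-1))$ \cite{Bou} are admissible.
For these values $s\sigma_k\le1/2$, so the numerical bounds agree with those of
\cite{KLMS}; for sums of two cubes one gets $|A|\ll N^{5/6+\eps}$. As in
\cite{KLMS}, sums of unequal odd powers are covered by taking $k$ to be the
least common multiple of the exponents.

Here is an outline of the proof. We work with the single series
\begin{equation}\label{eq:F}
F(\alpha)=\sum_{m\ge1}e^{-m^k/N}e(\alpha m^k),
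\end{equation}
whose $s$-th power has all its frequencies in $\Aks$. We show that $F(\alpha)$
always lies within $O(N^{(1-\sigma_k)/k+\eps})$ of a real multiple of
$\lambda^{-1/k}$, for some $\lambda$ in the right half-plane. Since $s$ is even
and less than $k$, the $s$-th power of such a multiple lies in a fixed sector
strictly narrower than the right half-plane. So $\Ree F(\alpha)^s$ can be
negative only when $F(\alpha)$ is itself as small as the error, and then the
saving is raised to the power $s$. Parseval's identity finishes the argument.

The room left in the sector is what shortens the proof. In \cite{KLMS} the major
arc error enters to the first power, so it has to supply the whole saving by
itself. It is controlled by Vaughan's approximation theorem
\cite[Theorem~4.1]{Vau}, which rests on square-root cancellation in complete
sums, followed by an induction on $s$ for a weighted representation function.
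Here the major arc error need only match the minor arc bound for \emph{one}
variable, and that much follows from \eqref{eq:weyl} by integration by parts.
Vaughan's theorem, the induction on $s$ and the polynomial weights all
disappear, and \eqref{eq:weyl} is used only at $\alpha=a/q$.

For arbitrary even $s>0$, the bound $|A|\ll N^{1-\sigma_k/k+\eps}$ is obtained in
\cite[Section~4]{KLMS} from a second weight function. In
Section~\ref{sec:alls} we observe that the case $s=2$ of
Theorem~\ref{thm:main} already gives
\begin{equation}\label{eq:alls}
|A|\ll_{k,s,\eps}N^{1-2\sigma_k/k+\eps}\qquad\text{for every even }s>0.
\end{equation}

Several ingredients are borrowed. Bounding $|A|$ through an almost nonnegative
exponential sum is the van der Corput method of Kamae and Mend\`es France
\cite{KMF} and Ruzsa \cite{Ruz}. From \cite{KLMS} we keep the exponential
damping and the central observation that complete sums of odd degree are real,
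so that their even powers are nonnegative. The series \eqref{eq:F} and its main
term near a rational point go back to Hardy and Littlewood \cite{HL}. Fan and
Lott \cite{FLtwo,FLsq} confine quadratic main terms to sectors by means of a
Gaussian weight, and in \cite{FLtwo} they narrow the major arcs by a small power
in order to integrate by parts repeatedly, as we do. Lemma~\ref{lem:parts} is a
form of Euler--Maclaurin summation, which Vaughan and Wooley \cite{VW} applied
to high order on the major arcs in Waring's problem; for a first-order version
in a setting close to ours, see the major arc estimate of \cite{cubes}.

\subsection*{Notation and conventions}
We write $e(x)=e^{2\pi ix}$ and $\N=\{1,2,\dots\}$, and complex powers take their
principal values. Fix $\delta\in(0,1)$ and put
\[
\sigma=\sigma_k,\qquad X=N^{1/k},\qquad B=X^{1-\sigma+2\delta}.
\]
Implied constants may depend on $k$, $s$, $\sigma$ and $\delta$.

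We shall use the fact, also noted in \cite{KLMS}, that $k\sigma\le1$. To see it,
take a prime $p\nmid k$. Then $\sum_{m\le p^k}e(m^k/p^k)=p^{k-1}$, because the
congruence $(x+p^{k-1}y)^k\equiv x^k+kx^{k-1}p^{k-1}y\pmod{p^k}$ shows that the
terms with $p\nmid m$ cancel. Now compare with \eqref{eq:weyl} for $t=q=p^k$ and
let $p\to\infty$.

\section{The major and minor arc estimates}

The first lemma says that a periodic function has a small integral against the
derivative of a function that varies slowly over one period.

\begin{lem}\label{lem:parts}
Let $D:[0,\infty)\to\C$ be measurable, with period $h>0$ and $|D|\le H$. Let
$G:[0,\infty)\to\C$ be smooth, and suppose that $G$ and each of its derivatives
decay exponentially. Then for every integer $r\ge0$,
\[
\left|\int_0^\infty DG'\right|\le
H\sum_{0\le j<r}(2h)^j|G^{(j)}(0)|+H(2h)^r\int_0^\infty|G^{(r+1)}|.
\]
\end{lem}

\begin{proof}
The case $r=0$ is trivial. For $r\ge1$, let $\mu$ be the mean of $D$ over a
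period, so that $|\mu|\le H$. The function $D_1(u)=\int_0^u(D-\mu)$ has period
$h$, vanishes at $0$, and satisfies $|D_1|\le2hH$. Integration by parts gives
\[
\int_0^\infty DG'=-\mu G(0)-\int_0^\infty D_1G'',
\]
and we apply the case $r-1$ to $D_1$ and $G'$.
\end{proof}

The second lemma approximates $F$ on the whole circle.

\begin{lem}\label{lem:approx}
For every $\alpha\in\R$ there are $\rho\in\R$ and $\lambda\in\C$ with
$\Ree\lambda=1$ such that
\begin{equation}\label{eq:approx}
F(\alpha)=\Gamma(1+1/k)\,\rho X\lambda^{-1/k}+O(B).
\end{equation}
If $|\alpha|\le1/N$, this holds with $\rho=1$ and $|\lambda|\le8$.
\end{lem}

\begin{proof}
By Dirichlet's theorem we may write $\alpha=a/q+\beta$, where
\[
\gcd(a,q)=1,\qquad 1\le q\le X^{k-1+\delta},\qquad
|\beta|\le\frac1{qX^{k-1+\delta}}.
\]
When $|\alpha|\le1/N$ we choose $a=0$ and $q=1$, as we may since $\delta<1$. Put
\[
W(t)=\sum_{1\le m\le t}e(am^k/q),\qquad \lambda=1-2\pi iN\beta,\qquad
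G(u)=\exp(-\lambda u^k),
\]
and note that $1\le|\lambda|\le1+2\pi X^{1-\delta}/q$. By partial summation,
\begin{equation}\label{eq:abel}
F(\alpha)=\sum_{m\ge1}e(am^k/q)\,G(m/X)=-\int_0^\infty W(Xu)\,G'(u)\,du.
\end{equation}
We record one bound for $G$ and one for $W$. The quotient $G^{(j)}/G$ is a
polynomial in $u$ and $\lambda$ of degree at most $j$ in $\lambda$, and
$|G(u)|=e^{-u^k}$. Hence
\begin{equation}\label{eq:G}
G^{(j)}(u)\ll_j|\lambda|^je^{-u}\qquad(u\ge0,\ j\ge0).
\end{equation}
Next, let $Y\ge1$ be any number with $Y^{1-\delta}\le q\le Y^{k-1+\delta}$. For
$t=Yu>0$ the expression in parentheses in \eqref{eq:weyl} is at most
$Y^{\delta-1}(1+u^{-1}+u^{-k})\le Y^{\delta-1}(1+u^{-1})^k$. As $k\sigma\le1$,
it follows that
\begin{equation}\label{eq:W}
W(Yu)\ll(Yu)^{1+\delta}\,Y^{(\delta-1)\sigma}(1+u^{-1})
\le Y^{1-\sigma+2\delta}(1+u)^2\qquad(u>0).
\end{equation}

\emph{The minor arcs: $q>X^{1-\delta}$.} Here $|\lambda|\le8$, and \eqref{eq:W}
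applies with $Y=X$. So \eqref{eq:abel} and \eqref{eq:G} give
\[
F(\alpha)\ll B\int_0^\infty(1+u)^2e^{-u}\,du\ll B,
\]
which is \eqref{eq:approx} with $\rho=0$.

\emph{The major arcs: $q\le X^{1-\delta}$.} Let $\rho=W(q)/q$. This is real,
since $k$ is odd and so the substitution $m\mapsto-m$ modulo $q$ conjugates
$W(q)$. Because $W(t+q)=W(t)+W(q)$, the function
\[
D(u)=W(Xu)-\rho Xu
\]
has period $h=q/X$. Taking $Y=q$ in \eqref{eq:W} shows that
$W(t)\ll q^{1-\sigma+2\delta}\le B$ for $0\le t\le q$. Thus $D\ll B$ on one
period, and hence everywhere. By \eqref{eq:abel} and an integration by parts,
\[
F(\alpha)=\rho X\int_0^\infty G-\int_0^\infty DG'.
\]
The first integral is $\Gamma(1+1/k)\lambda^{-1/k}$: substitute $v=\lambda u^k$
for $\lambda>0$, and continue analytically to $\Ree\lambda>0$. For the second,
note that $h|\lambda|\le8X^{-\delta}$ and $|\lambda|\le8X$.
Lemma~\ref{lem:parts} with $r=\lceil1/\delta\rceil$, together with
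\eqref{eq:G}, gives
\[
\int_0^\infty DG'\ll B\sum_{0\le j<r}(h|\lambda|)^j+B|\lambda|(h|\lambda|)^r
\ll B+BX^{1-r\delta}\ll B.
\]
This proves \eqref{eq:approx}. Finally, if $|\alpha|\le1/N$ then $q=1$, so we
are in the major arc case, with $\rho=1$ and
$|\lambda|=|1-2\pi iN\alpha|\le8$.
\end{proof}

\section{Completing the proof of Theorem \ref{thm:main}}

\subsection{The pointwise bound}
Since $s$ is even and $k$ is odd, we have $s<k$, and therefore
$\kappa=\cos(\pi s/(2k))$ is positive. Write \eqref{eq:approx} as
$F(\alpha)=M+E$, where $M$ is the main term and $E\ll B$. As $\rho^s\ge0$ and
$|\arg\lambda|<\pi/2$, we have
\[
\Ree M^s\ge\kappa|M|^s.
\]
Define $\eta>0$ by $(1+\eta)^s=1+\kappa/2$. Treating the cases $|E|\le\eta|M|$
and $|E|>\eta|M|$ separately, we find that
\[
|(M+E)^s-M^s|\le(|M|+|E|)^s-|M|^s\le\frac\kappa2|M|^s+(1+\eta^{-1})^s|E|^s.
\]
Hence $\Ree F(\alpha)^s\ge\frac\kappa2|M|^s-O(B^s)$. By the last assertion of
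Lemma~\ref{lem:approx}, $|M|\gg X$ when $|\alpha|\le1/N$. So there are constants
$c,C>0$, independent of $N$, such that
\begin{equation}\label{eq:pointwise}
\Ree F(\alpha)^s\ge cX^s\,\mathbf 1_{|\alpha|\le1/N}-CB^s\qquad(\alpha\in\R).
\end{equation}

\subsection{The bound on $|A|$}
Let $\Ahat(\alpha)=\sum_{n\in A}e(\alpha n)$. The frequencies of $|\Ahat|^2$ lie
in the symmetric set $A-A$, and those of the absolutely convergent series $F^s$
lie in $\Aks$. These sets are disjoint, so $|\Ahat|^2F^s$ has mean zero. Also
$|\Ahat|^2$ has mean $|A|$, and $\Ree\Ahat(\alpha)\ge|A|/2$ for
$|\alpha|\le1/(6N)$. Thus \eqref{eq:pointwise} gives
\[
0=\int_{-1/2}^{1/2}|\Ahat(\alpha)|^2\,\Ree F(\alpha)^s\,d\alpha
\ge\frac{cX^s|A|^2}{12N}-CB^s|A|.
\]
We conclude that
\[
|A|\ll N(B/X)^s=N^{1-s\sigma/k+2\delta s/k},
\]
and the choice $\delta=\frac12\min\{\eps,1\}$ proves Theorem~\ref{thm:main}.
\hfill\qedsymbol

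\section{The estimate \eqref{eq:alls} for all even $s$}\label{sec:alls}

Let $s=2\ell$, and let $A\subset[N]$ satisfy $(A-A)\cap\Aks=\emptyset$. For
$0\le b<\ell$ put $A_b=\{x\in\N:\ell x-b\in A\}\subset[N]$. If two elements of
$A_b$ differed by $a_1^k+a_2^k$ with $a_1,a_2\in\N$, then two elements of $A$
would differ by $\ell a_1^k+\ell a_2^k\in\Aks$. So Theorem~\ref{thm:main} with
two summands applies to each $A_b$, and
\[
|A|=\sum_{0\le b<\ell}|A_b|\ll_{k,s,\eps}N^{1-2\sigma_k/k+\eps}.
\]
For $k=3$ this reads $|A|\ll_{s,\eps}N^{5/6+\eps}$, for every even $s>0$.

\end{document}
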